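# Exact Relaxation Law of the Coherent Scattering Peaks in the Mirror-Symmetric Quantum Kicked Rotor

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time dynamics of the coherent forward and backscattering peaks in the quantum kicked rotor with random phases that are even in momentum. Heuristic arguments and simulations recently indicated that these peaks relax logarithmically, with the aging form known from glasses. We derive the relaxation law rigorously, for a cosine kick of any strength. The law is asymptotic in the number $N$ of momentum states and applies to contrasts averaged over a narrow time window. It confirms the logarithmic decay and fixes its slope and amplitude without any hypothesis on eigenfunction statistics. The aging form, however, fails. The relaxation ends in a Gaussian crossover of width proportional to $\sqrt N$ in $\ln t$, where the asymmetry between the peaks is of order $N^{-1/2}$ instead of $N^{-1}$. The derivation also establishes exponential localisation, with log-normal tails, at every kick strength.

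## I. Introduction

Interference in a disordered medium survives disorder averaging in the coherent backscattering (CBS) peak [1]. When the waves are localised, a coherent forward scattering (CFS) peak appears as well [2]. The quantum kicked rotor localises in momentum [3], and both peaks are then found in its position distribution [4].

Hébraud *et al.* [5] recently studied the rotor at zero quasi-momentum, where the effective disorder is mirror symmetric. They predicted that the CFS and CBS contrasts relax at long times as

$$
C(\pm x_0,t)\approx 2\pm\frac{1}{N_L}\ln\Big(1+\frac{t_D}{t}\Big),\qquad N_L=\frac{N}{2\xi},\qquad t_D=Ne^{N_L}, \tag{1}
$$

where $\xi$ is the localisation length. This is the aging function of glasses [6]. Their argument assumes Gaussian eigenfunction amplitudes that are independent of the quasi-energies. It also gives each parity doublet a splitting fixed by its localisation centre.

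The doublets have a longer history. They produce the Shnirelman peak in the spacing distribution [7] and tunnelling between mirror sites [8]. Simulations and heuristic arguments point to log-normal splittings in related symmetric models [9,10]. Log-normal tails are also known to broaden the Mott scale in wires without mirror symmetry [11].

Rigorous results are available for neighbouring models. Transfer matrices give localisation and central limit theorems when the hopping has finite range [12], and localisation is known for banded unitary models [13]. Localisation at any disorder has been proved for self-adjoint chains with long-range hopping [14,15], and for the nearest-neighbour version of the deterministic rotor [16]. These results do not cover the cosine kick of arbitrary strength. A relaxation law also needs more than localisation: it needs matching upper and lower bounds on the splittings.

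Here we ask what the relaxation law is when no statistical assumption is made, and we answer this for the model of Ref. [5] itself.

## II. Overview

Let $n(x,t)$ be the disorder-averaged position distribution of a rotor started at $x_0$, and let $C(x,t)=Nn(x,t)-1$ be the contrast. We write $\langle\cdot\rangle_t$ for the average over any window of at least $t/N$ consecutive integer times inside $[t,2t]$.

**Main result.** Fix any non-zero kick strength. There exist constants $0<\xi<\infty$ and $0<v<\infty$, and a continuous function $\mu(x)\ge1$, such that

$$
\langle C(\pm x_0)\rangle_t=\frac{\mu(x_0)}{2}\,\big[\,3\pm R(t)\,\big]-1+\mathcal E, \tag{2}
$$

$$
R(t)=\sqrt{\frac{v}{N_L}}\;\Psi\!\left(\frac{N_L-\ln t}{\sqrt{vN_L}}\right),\qquad \Psi(z)=z\,\Phi(z)+\frac{e^{-z^2/2}}{\sqrt{2\pi}} . \tag{3}
$$

Here $N_L=N/2\xi$ and $\Phi$ is the standard normal distribution function. For every $\epsilon>0$ and all large $N$, the error obeys

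$$
N|\mathcal E|\le \epsilon\sqrt{\min(\ln t,N)}+c_\epsilon\ln^3N . \tag{4}
$$

The bound is uniform in $t\ge N^7$, and in $x_0$ as long as $x_0$ keeps a fixed distance from $0$ and $\pi$, where the two peaks merge.

The three parameters belong to the infinite rotor without a mirror. At a large distance $n$ from its centre, the logarithm of an eigenfunction's modulus is Gaussian with mean $-n/\xi$ and variance $vn/\xi$. The function $\mu$ is the fourth moment of the eigenfunctions in position space.

Equation (3) reduces to $R=1-\ln t/N_L$ well before $t_D$. This proves the logarithmic law of Ref. [5], with an amplitude $\mu/2$. Near and beyond $t_D$, Eq. (3) contradicts Eq. (1).

Section III defines the model. Section IV shows that the logarithm of the Green function is additive along the lattice, up to bounded errors, and Sec. V deduces localisation. Section VI obtains the doublet splittings and Sec. VII the contrasts. Section VIII discusses the dynamical regimes. Two technical bounds are proved in the appendices.

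## III. Theoretical model

### A. Floquet map and parity sectors

The momenta $n=-M,\dots,M$ form a ring of $N=2M+1$ sites, and positions are multiples of $2\pi/N$. With $k=K/\hbar_e>0$, the Floquet map is

$$
U=e^{ik\cos\hat x/2}\,D\,e^{ik\cos\hat x/2}. \tag{5}
$$

The operator $D$ multiplies the momentum states $\pm n$ by the same phase factor $d_n$. The factors $d_0,\dots,d_M$ are independent and uniform on the unit circle. The kick is diagonal in position, so we may replace $U$ by $De^{ik\cos\hat x}$ without changing $n(x,t)$.

The Fourier coefficients of the kick are $w_n=w_{-n}=i^nJ_n(k)$, with $|w_n|\sim(k/2)^n/n!$ at large $n$. Put $\tilde w_n=\sum_jw_{n+jN}$. In the even and odd sectors the map is $DW^\pm$, where

$$
W^\pm_{nm}=\tilde w_{n-m}\pm\tilde w_{n+m},\qquad 1\le n,m\le M. \tag{6}
$$

The even sector also contains the site $0$, with $W^+_{00}=\tilde w_0$ and $W^+_{0m}=\sqrt2\,\tilde w_m$. Both matrices are unitary and complex symmetric. The ring has two mirrors, at $0$ and at $M+\frac12$.

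We compare the sectors with the infinite rotor $W_{nm}=w_{n-m}$. For this purpose we extend $d_0,\dots,d_M$ to an independent sequence on $\mathbb Z$.

### B. Properties of the kick

The entries of $W$ and $W^\pm$ decay faster than any exponential in $|n-m|$, uniformly in $N$.

Fix an even integer $r\ge2$ such that $4\sum_{p>q}|w_p|\le|w_q|\ne0$ for $q=r$ and $q=r+1$. Set $w_*=|w_{r+1}|/2$ and $J_0=\{r/2,\,M-r/2\}$. For large $N$,

$$
|W_{nm}|,\,|W^\pm_{nm}|\ge w_*\ \text{ if }|n-m|\in\{r,r+1\},\qquad |W^+_{jj}-W^-_{jj}|\ge w_*\ \text{ if } j\in J_0 . \tag{7}
$$

Indeed, each of these quantities contains one coefficient $w_r$ or $w_{r+1}$, and all its other coefficients have larger indices.

By a *kick matrix* we mean $W$, $W^\pm$, or the restriction of $W$ to an interval of more than $2r$ sites. A matrix $B$ is *concentrated* at a set $J$ of one or two sites if, for every $\eta>0$,

$$
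|B_{ll'}|\le c_\eta\, e^{-\eta[\operatorname{dist}(l,J)+\operatorname{dist}(l',J)]}, \tag{8}
$$

with $c_\eta$ independent of $J$ and $N$. Two examples will be used.

- Removing all matrix elements across the bond $(j,j+1)$ is a change concentrated at $\{j\}$.
- Replacing $W$ by the direct sum of $W^\pm$ and the restriction of $W$ to the remaining sites is a change concentrated at $J_0$. This follows from Eq. (6), since $l+l'$, $N-l-l'$ and $N-|l-l'|$ all exceed $\operatorname{dist}(l,J_0)+\operatorname{dist}(l',J_0)$ up to a constant.

### C. Notation

The disorder average is $\mathbb E$. The average over $d_j$ alone is $\mathbb E_j$, and the average over the phases in a set $\Lambda$ is $\mathbb E_\Lambda$. The letters $c$ and $s$ denote a large and a small positive constant. They depend only on $k$ and may change from line to line.

For non-negative random variables, $Y\lesssim Y'$ means $\mathbb E(Y/Y')^s\le c$, uniformly in $N$ and in the sites involved. We write $Y\asymp Y'$ when this holds in both directions. By the Cauchy–Schwarz inequality, such relations can be added, multiplied and chained.

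## IV. Green function and phase averages

### A. Dependence on individual phases

Let $A$ be a complex symmetric matrix with $\|A\|\le1$ and rapidly decaying entries. Its Green function is $G=\lim_{z\uparrow1}(D^{-1}-zA)^{-1}$. On a finite set $\Lambda$, the Schur complement formula gives

$$
G|_\Lambda=(D_\Lambda^{-1}-A^\Lambda)^{-1},\qquad A^\Lambda=A_{\Lambda\Lambda}+A_{\Lambda\Lambda^c}\,G^{\rm out}A_{\Lambda^c\Lambda}. \tag{9}
$$

Here $G^{\rm out}$ is the Green function of $A$ restricted to $\Lambda^c$, and $A$ stands for $zA$ before the limit is taken.

The matrix $A^\Lambda$ does not depend on the phases in $\Lambda$, and $\|A^\Lambda\|\le1$. To see the latter, take $f$ on $\Lambda$ and set $f'=G^{\rm out}A_{\Lambda^c\Lambda}f$. Then $A(f\oplus f')=A^\Lambda f\oplus D^{-1}f'$, and we compare norms.

Thus $A^\Lambda$ is bounded and analytic for $|z|<1$, and by Fatou's theorem it has a radial limit in almost every direction. Rotating $z$ amounts to rotating all the phases. The limit at $z=1$ therefore exists almost surely, and so does $G$.

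Take $\Lambda=\{j\}$ and call $\Sigma_j=A^{\{j\}}$ the self-energy. Then

$$
G_{jj}=\frac{d_j}{1-\Sigma_jd_j},\qquad G_{nm}=G^{(j)}_{nm}+\frac{d_j\,u^j_nu^j_m}{1-\Sigma_jd_j},\qquad u^j_n=\frac{G_{nj}}{G_{jj}} . \tag{10}
$$

The matrix $G^{(j)}$ is the Green function with site $j$ deleted, which corresponds to $d_j=0$. None of $\Sigma_j$, $u^j$ and $G^{(j)}$ depends on $d_j$.

On the unit circle, $|a_0+a_1d|=\max(|a_0|,|a_1|)\,|1-\zeta d|$ for some $|\zeta|\le1$. For any such $\zeta$, the function $\ln|1-\zeta d|$ has zero mean and $|1-\zeta d|^{\pm1/2}$ has bounded mean.

The numerator of $G_{nm}$ has $a_0=G^{(j)}_{nm}$ and $a_1=u^j_nu^j_m-\Sigma_ja_0$. Hence $|u^j_nu^j_m|\le2\max(|a_0|,|a_1|)$, and

$$
\mathbb E_j\ln|G_{nj}|=\ln|u_n^j|,\qquad \mathbb E_j\ln|G_{nm}|\ge\mathbb E_j\ln|G_{nj}G_{jm}|-\ln2 . \tag{11}
$$

This plays the role of the triangle inequality for Green functions of random walks in a random potential [17].

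Now let $F$ be an entry of $G$, a self-energy, or a difference of two such quantities. By Eq. (9), as a function of any one phase, $F$ is a polynomial of degree at most two divided by at most two factors $1-\zeta d_j$ with $|\zeta|\le1$. Factorising the numerator gives

$$
\mathbb E_j\ln|F|\ge\ln|F(d_j=0)| . \tag{12}
$$

It also shows that $Y_j=\ln|F|-\mathbb E_j\ln|F|$ is a signed sum of at most four terms $\ln|1-\zeta d_j|$. Hölder's inequality yields $\mathbb E_je^{|Y_j|/8}\le c$. Since $Y_j$ is centred, $\mathbb E_je^{\lambda Y_j}\le e^{c\lambda^2}$ for $|\lambda|\le1/8$.

Number the sites of a finite set $\Lambda$ and write $\ln|F|-\mathbb E_\Lambda\ln|F|=\sum_i\mathbb E_1\cdots\mathbb E_{i-1}Y_i$. The $i$th term does not depend on the earlier phases, and by convexity it obeys the same bound as $Y_i$. Integrating over the phases in order, we obtain

$$
\mathbb E_\Lambda\exp\big[\lambda(\ln|F|-\mathbb E_\Lambda\ln|F|)\big]\le e^{c\lambda^2|\Lambda|},\qquad|\lambda|\le\tfrac18, \tag{13}
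$$

whenever $F$ does not vanish identically in these phases.

Finally, for $\Lambda=\{n,m\}$ with $n\ne m$, Eq. (9) reads

$$
G_{nm}=\frac{d_nd_m\,A^\Lambda_{nm}}{(1-\Sigma_nd_n)(1-A^\Lambda_{mm}d_m)},\qquad\text{so}\qquad \mathbb E_\Lambda\ln|G_{nm}|=\ln|A^\Lambda_{nm}|\le0 . \tag{14}
$$

Together with Eqs. (10) and (13), this gives a fractional-moment bound of the Aizenman–Molchanov type [18]:

$$
\mathbb E|G_{nm}|^{1/8}\le c,\qquad |G_{nn}|\ge\tfrac12 . \tag{15}
$$

It also holds before the limit $z\uparrow1$. We may therefore take that limit term by term in all the rapidly converging sums used here.

### B. Comparison of different sites

Appendix A shows that the Green function of a kick matrix decays at most exponentially:

$$
\mathbb E|G_{nm}|^{-s}\le c^{1+|n-m|}. \tag{16}
$$

It follows that

$$
|G_{nj}G_{jm}|\lesssim|G_{nm}|,\qquad \mathbb E\,|G_{nl}/G_{nj}|^s\le c^{1+|l-j|}. \tag{17}
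$$

The first relation combines Eq. (11) with Eq. (13) for $\Lambda=\{j\}$. For the second, write $G_{nl}/G_{nj}=(G_{nl}G_{lj}/G_{nj})\,G_{lj}^{-1}$ and use the first relation and Eq. (16).

### C. Local changes of the kick matrix

Let $A$ be a kick matrix, or a direct sum having a kick matrix as one block. Suppose that this kick matrix contains $n$, $m$ and the set $J$. Let $A'=A-B$ be another symmetric contraction, with $B$ concentrated at $J$. We claim that

$$
|G'_{nm}-G_{nm}|\lesssim h_nh_m,\qquad h_n=\sum_{j\in J}|G_{nj}| . \tag{18}
$$

Start from the resolvent identity $G'-G=-GBG+GBG'BG$. Divide its $(n,m)$ entry by $h_nh_m$, raise it to a small power $s$, and bound the terms of the sum separately by Hölder's inequality. By Eq. (17), each factor $|G_{nl}|/h_n$ contributes at most $c^{1+\operatorname{dist}(l,J)}$. By Eq. (15), the factor $G'$ contributes a constant. The sums then converge by Eq. (8), which proves the claim.

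Taking $m\in J$ also gives $h'_n\lesssim h_n$. We draw three consequences.

First, cut the bond $(j,j+1)$ with $n\le j<m$. Then $G'_{nm}=0$, and Eqs. (17) and (18) give, for every kick matrix,

$$
|G_{nm}|\asymp|G_{nj}|\,|G_{jm}| . \tag{19}
$$

From now on $G$ refers to $W$, $G^\pm$ to $W^\pm$, and $G^I$ to the restriction of $W$ to an interval $I$.

Second, cut the bond $(m,m+1)$ and then the bond $(n-1,n)$. At each step, $h'\lesssim h$ holds in both directions. For $m-n\ge2r$ we get

$$
|G_{nm}|\asymp|G^{[n,m]}_{nm}| . \tag{20}
$$

Third, take $J=J_0$, as we do from now on in the definition of $h_n$. Using Eq. (18) in both directions gives

$$
|G^\pm_{nm}-G_{nm}|\lesssim h_nh_m,\qquad \sum_{j\in J_0}|G^\pm_{nj}|\asymp h_n\asymp|G_{1n}|+|G_{nM}| . \tag{21}
$$

The last relation follows from Eq. (17).

## V. Localisation at arbitrary kick strength

### A. Localisation length

For $I=[n,m]$, define $Z(I)=-\ln|G^I_{nm}|$, and put $Z_n=Z([1,n])$. The variable $Z(I)$ depends only on the phases in $I$. For adjacent intervals of more than $2r$ sites, Eqs. (15), (16), (19) and (20) give

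$$
Z(I\cup I')=Z(I)+Z(I')+\varepsilon(I,I'),\qquad\mathbb E\,e^{s|\varepsilon|}\le c . \tag{22}
$$

Thus $\mathbb EZ_n+c$ is subadditive and $\mathbb EZ_n-c$ is superadditive. By Fekete's lemma, $\mathbb EZ_n=\gamma n+O(1)$ for a finite $\gamma$.

We now show that $\gamma>0$. Like any measurable function of independent variables, $G_{00}$ is a limit in probability of functions of finitely many of them. Its change under $d_n\to-d_n$ therefore tends to zero in probability as $n\to\infty$. By Eq. (10), that change has modulus

$$
\frac{2|u_0^n|^2}{|1-\Sigma_n^2d_n^2|}\ge|u^n_0|^2 .
$$

Hence $G_{0n}=u^n_0G_{nn}\to0$ in probability. By Eqs. (15) and (20), $\mathbb EZ_n\to\infty$. This forces $\gamma>0$, and we define $\xi=1/\gamma$.

Equation (13) with $\Lambda=[1,n]$ now gives

$$
\mathbb E\,e^{\lambda(Z_n-\gamma n)}\le c\,e^{c\lambda^2n},\qquad|\lambda|\le\tfrac18 . \tag{23}
$$

Taking $\lambda$ small and negative, and using Eq. (20), we obtain the first of the bounds

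$$
\mathbb E|G_{nm}|^s\le c\,e^{-|n-m|/c},\qquad\mathbb E|G^\pm_{nm}|^s\le c\,e^{-|n-m|/c}. \tag{24}
$$

For the second, let $j$ be the midpoint of $n$ and $m$. Equations (19) and (21) give $|G^\pm_{nm}|\lesssim|G^\pm_{nj}|\lesssim|G_{nj}|+h_j$, and $j$ lies at least $|n-m|/2-r$ from $J_0$.

In particular, $u^j$ is almost surely summable. For $A=W$ or $W^\pm$ it satisfies

$$
(Au^j)_l=d_l^{-1}u^j_l\quad(l\ne j),\qquad(Au^j)_j=\Sigma_j,\qquad u^j_j=1 . \tag{25}
$$

Since $A$ is unitary, $|\Sigma_j|=1$. The vector $u^j$ is a Floquet eigenstate when $d_j=1/\Sigma_j$.

### B. Log-normal tails

Divide $[1,n]$ into $p=\lfloor n/\ell\rfloor$ blocks. All have length $\ell$ except the last, whose length lies between $\ell$ and $2\ell$. Merge neighbouring blocks in pairs, and repeat until one block remains.

The $i$th round produces at most $2^{1-i}p$ errors of the type (22). They are independent, because they belong to disjoint intervals. Summing standard deviations over the rounds, we find that $Z_n$ differs from the sum of its $p$ independent block variables by a term of standard deviation at most $c\sqrt{n/\ell}$.

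With $\sigma_n^2=\operatorname{Var}Z_n/n$, this implies $\limsup_n|\sigma_n-\sigma_\ell|\le c/\sqrt\ell$. So $\sigma_n$ has a finite limit $\sigma$. Apply the central limit theorem to the blocks, and then let $\ell\to\infty$. We obtain

$$
\frac{Z_n-n/\xi}{\sqrt n}\ \longrightarrow\ \sigma\mathcal N\quad\text{in distribution}, \tag{26}
$$

where $\mathcal N$ is a standard Gaussian variable. Appendix B proves that $\sigma>0$. We define $v=\sigma^2\xi$.

## VI. Parity doublets

### A. Tunnelling through the two mirrors

Seen from site $n$, the two sectors differ by $\delta_n=|\Sigma^+_n-\Sigma^-_n|$. We show that

$$
\delta_n\asymp\max\big(|G_{1n}|,|G_{nM}|\big)^2 . \tag{27}
$$

By Eqs. (10) and (15), $\delta_n\asymp|G^+_{nn}-G^-_{nn}|$. The upper bound then follows from Eq. (21).

The lower bound must exclude cancellations between tunnelling paths. Take $j\in J_0$. By Eq. (10),

$$
Q(d_j)=(1-\Sigma_j^+d_j)(1-\Sigma_j^-d_j)(G^+_{nn}-G^-_{nn})
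$$

is a polynomial of degree at most two. At the point $d_j=1/\Sigma_j^+$ of the unit circle, its modulus is $|u^{+,j}_n|^2\delta_j$. Factorising $Q$ shows that its maximum on the circle is at most $4\exp(\mathbb E_j\ln|Q|)$. Moreover, $\mathbb E_j\ln|Q|=\mathbb E_j\ln|G^+_{nn}-G^-_{nn}|$.

Equation (13) therefore gives $|G^+_{nj}|^2\delta_j\lesssim\delta_n$. Appendix A shows that $1\lesssim\delta_j$ for $j\in J_0$. Summing over the two sites of $J_0$ and using Eq. (21) completes the proof.

### B. From the Green function to Floquet eigenstates

We use spectral averaging [19]. Let $\psi_a$ be the eigenvectors of one sector, with eigenvalues $e^{-i\omega_a}$. For a site $n$, let $\mathbb Q_n$ be the law obtained by drawing the disorder and then selecting $a$ with probability $|\psi_a(n)|^2$. Since $\sum_n|\psi_a(n)|^2=1$, the mean of any sum over eigenstates equals the sum over $n$ of the corresponding $\mathbb Q_n$ averages.

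For $t\ge1$, every monomial of $\langle n|(DW^\pm)^t|n\rangle$ contains $d_n$, so its average over $d_n$ vanishes. Under $\mathbb Q_n$, the quasi-energy $\omega_a$ is thus uniform and independent of the other phases. The rotated phases $\hat d_l=e^{i\omega_a}d_l$, $l\ne n$, are again independent and uniform.

The eigenvalue equation at the sites $l\ne n$ almost surely determines $\psi_a$ up to a factor. Comparing with Eq. (25), we find

$$
\psi_a\propto u^{\pm,n},\qquad\hat d_n=1/\Sigma^\pm_n ,
$$

with the right-hand sides computed from the rotated phases. They do not involve the phase at $n$, so all our estimates apply to them.

Set $L=\lceil c_0\ln N\rceil$. We call a quantity *negligible* if it can be made smaller than any prescribed power of $1/N$ by choosing the constant $c_0$ large. Write $\Delta_{ab}=|e^{-i\omega_a}-e^{-i\omega_b}|$. Let $\Omega$ be the event that

- all eigenstates satisfy $\|\psi_a\|_1^2\le cL$;
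- distinct eigenstates of the same parity satisfy $\Delta_{ab}\ge N^{-4}$.

Under $\mathbb Q_n$ we have $\|\psi_a\|_1\le\sqrt{2L+1}+\sum_{|l-n|>L}|u^{\pm,n}_l|$. By Eq. (24), the first property fails with negligible probability.

The second property is a Minami estimate, for which we use the argument of Ref. [20]. Let $\mathsf n$ count the levels of one sector in an arc of length $\theta$. Resampling $d_n$ is a rank-one change, so the new count $\mathsf n'$ is at least $\mathsf n-1$. It is also independent of $d_n$. Therefore

$$
\mathbb E\,\mathsf n(\mathsf n-1)\le\sum_n\mathbb E\Big[\mathsf n'\sum_{\omega_a\in\text{arc}}|\psi_a(n)|^2\Big]=\sum_n\frac{\theta}{2\pi}\,\mathbb E\,\mathsf n'\le\Big(\frac{N\theta}{2\pi}\Big)^2 .
$$

Covering the circle with overlapping arcs of length $O(N^{-4})$ gives $\mathbb P(\Omega^c)=O(N^{-2})$. Hence $\sum_n\mathbb Q_n(\Omega^c)=O(1/N)$.

### C. Doublet splittings

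Call $n$ a *bulk* site if $2L<n\le M-2L$. Let $u$, $u^\pm$ and $u^{\rm loc}$ be the vectors $u^n$ built from $W$, from $W^\pm$, and from $W$ restricted to $[n-L,n+L]$.

For a bulk site, the following hold outside an event of negligible probability. By Eqs. (18) and (24), the four vectors differ negligibly in $\ell^1$ and have norm at most $e^L$. By Eqs. (24) and (27), $\delta_n$ is negligible.

Select an even state $a$ with the law $\mathbb Q_n$, and work on $\Omega$. Equation (25) gives $(\hat DW^--1)u^-=(\Sigma_n^-/\Sigma^+_n-1)|n\rangle$. Projecting on an odd eigenstate $b$ yields

$$
\Delta_{ab}\,|\langle\psi_b|u^-\rangle|=\delta_n|\psi_b(n)| . \tag{28}
$$

Let $a'$ be the odd level nearest to $a$. Squaring Eq. (28) and summing over $b$ gives $\Delta_{aa'}\le\delta_n$.

All other odd levels have $\Delta_{ab}\ge N^{-4}/2$. The part of $u^-$ orthogonal to $\psi_{a'}$ thus has norm at most $2N^4\delta_n$, which is negligible. So $\psi_{a'}$ equals $u^-/\|u^-\|_2$, up to a phase and a negligible error.

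Since $u^-_n=1$, we also have $|\langle\psi_{a'}|u^-\rangle\,\psi_{a'}(n)|\ge1/2$. Equation (28) then gives $\Delta_{aa'}\ge\delta_n/(2\|u^-\|_2^2)$.

We now insert Eq. (27). By Eqs. (15), (16), (19) and (20), removing the sites within distance $L$ of $n$ changes $\ln|G_{1n}|$ and $\ln|G_{nM}|$ by $O(L)$. Outside an event of negligible probability,

$$
-\ln\Delta_{aa'}=2\min(Z',Z'')+O(L), \tag{29}
$$

where $Z'=Z([1,n-L-1])$ and $Z''=Z([n+L+1,M])$. The three quantities $Z'$, $Z''$ and $u^{\rm loc}$ depend on disjoint sets of phases, and are therefore independent.

## VII. CFS and CBS contrasts at time $t$

### A. Doublets in position space

On the infinite lattice, let $f=u^0/\|u^0\|_2$ and $\hat f(x)=\sum_lf_le^{ilx}$. Define

$$
\mu(x)=\mathbb E|\hat f(x)|^4,\qquad\nu(x)=\mathbb E\big[(\hat f(x)\hat f(-x)^*)^2\big]. \tag{30}
$$

By Eq. (24), $\mathbb P(\|f\|_1>\sqrt{2\ell+1}+1)\le ce^{-\ell/c}$ for every $\ell$. All moments of $\|f\|_1$ are thus finite, and $\mu$ and $\nu$ are continuous. The law of $f$ is invariant under $l\to-l$, so $\nu$ is real.

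Time reversal implies $|\hat f(x)|=|\hat f(-x)|$. Indeed, complex conjugation turns $W$ into $W^{-1}$. If $d_0$ is set to $1/\Sigma_0$, then both $u^0$ and $u'=W^{-1}(u^0)^*=D(u^0)^*$ are fixed by $DW$. The combination $u'-u^0/\Sigma_0$ vanishes at site $0$, so it is fixed by $DW$ for the original value of $d_0$ too. By rotation invariance, $1$ is almost surely not an eigenvalue of $DW$. Hence $u'=u^0/\Sigma_0$, and the Fourier transform of this identity gives the claim.

The weight of an eigenstate at the initial position is $q_a=N|\langle x_0|\psi_a\rangle|^2$. We have $\sum_aq_a=N$, and $q_a\le cL$ on $\Omega$. The even and odd states obtained by centring $f$ at $\pm n$ have weights

$$
q_\pm=\tfrac12\big|e^{inx_0}\hat f(x_0)\pm e^{-inx_0}\hat f(-x_0)\big|^2=|\hat f(x_0)|^2\pm\operatorname{Re}\big[e^{2inx_0}\hat f(x_0)\hat f(-x_0)^*\big].
$$

With $\mu$ and $\nu$ evaluated at $x_0$, it follows that

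$$
\mathbb E(q_+^2+q_-^2)=3\mu+\nu\cos4nx_0,\qquad2\,\mathbb E\,q_+q_-=\mu-\nu\cos4nx_0 . \tag{31}
$$

By Sec. VI C, at a bulk site the true weights, the weights $q_\pm$, and the weights computed from $u^{\rm loc}$ all agree up to negligible errors. In particular, $\sum_aq_a=N$ becomes $2M\,\mathbb E|\hat f(x_0)|^2=N+O(L^2)$. Letting $N\to\infty$ gives $\mathbb E|\hat f|^2=1$, and so $\mu\ge1$.

### B. Reduction to doublets

Let $\kappa_{ab}$ be the average of $e^{-i(\omega_a-\omega_b)t'}$ over the time window. The spectral decomposition gives

$$
1+\langle C(\pm x_0)\rangle_t=\frac{S_W\pm S_B}{N},\qquad S_{W,B}=\mathbb E\sum_{a,b}q_aq_b\,\kappa_{ab}. \tag{32}
$$

The sum runs over ordered pairs of equal parity for $S_W$, and of opposite parity for $S_B$. Summing the geometric series gives $|\kappa_{ab}|\le2N/(t\Delta_{ab})$. We also have $|1-\kappa_{ab}|\le2t\Delta_{ab}$.

Three contributions are small.

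- Each sum is at most $N^2$, so the event $\Omega^c$ contributes $O(1)$.
- For $t\ge N^7$, the pairs with $\Delta_{ab}\ge N^{-4}/2$ contribute $O(1)$. On $\Omega$ this leaves only the diagonal terms and the pairs $\{a,a'\}$.
- When these remaining terms are decomposed over the laws $\mathbb Q_n$, the sites outside the bulk contribute $O(L^3)$.

For the diagonal terms, Eq. (31) gives

$$
S_W=\sum_{n=1}^M(3\mu+\nu\cos4nx_0)+O(L^3). \tag{33}
$$

For the doublets, put $y=\frac12\ln t$. By Eq. (29), $\kappa_{aa'}$ is negligibly close to $1$ if $\min(Z',Z'')>y+cL$. It is negligible if $\min(Z',Z'')<y-cL$. The local weights are independent of $Z'$ and $Z''$, so

$$
S_B=\sum_{n\ \rm bulk}(\mu-\nu\cos4nx_0)\,\mathbb P(Z'>y)\,\mathbb P(Z''>y)+O\Big(L^3+\sum_{2r<n\le M}\mathbb P(|Z_n-y|\le cL)\Big). \tag{34}
$$

### C. Number of unresolved doublets

If $\ln t>4N_L$, then $R(t)$ and, by Eq. (23), all the probabilities in Eq. (34) are exponentially small in $N$. In evaluating $S_B$ we may therefore assume $\ln t\le4N_L$.

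Let $p_n=\Phi\big((n/\xi-y)/\sqrt{vy}\big)$. As $y\to\infty$,

$$
\sum_{n>2r}\big|\mathbb P(Z_n>y)-p_n\big|=o(\sqrt y). \tag{35}
$$

To see this, write $n=\xi y+\theta\sqrt y$. At fixed $\theta$ the summand tends to zero by Eq. (26). By Eq. (23) it is at most $ce^{-|\theta|/c}$, so dominated convergence applies.

It follows that $\sum_n\mathbb P(Z_n\le y)=\xi y+o(\sqrt y)$. Applying this at $y\pm cL$ shows that the error in Eq. (34) is $O(L^3)+o(\sqrt y)$.

The sequence $p_n$ is monotone, so shifting its index by $L+1$ changes the sum by $O(L)$. Within the same error, we may thus replace the product of probabilities in Eq. (34) by $\pi_n=p_np_{M+1-n}$, and sum from $1$ to $M$.

The oscillating terms remain bounded. The sequence $\pi_n$ is symmetric under $n\to M+1-n$ and has total variation at most $2$. Since $Nx_0\in2\pi\mathbb Z$, symmetrising and then summing by parts gives

$$
\sum_{n=1}^M\pi_n\cos4nx_0=\cos x_0\sum_{n=1}^M\pi_n\cos(4n-1)x_0=O\Big(\frac{|\cos x_0|}{|\sin2x_0|}\Big)=O\Big(\frac1{|\sin x_0|}\Big).
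$$

The same bound holds with $\pi_n=1$. Equation (33) therefore becomes $S_W=3\mu N/2+O(L^3)$.

It remains to sum $\pi_n$. Write $p_n=\mathbb P(T<n)$, where $T$ is Gaussian with mean $\xi y$ and variance $\xi^2vy$. Let $T'$ be an independent copy. Up to $O(1)$, the sum of the $\pi_n$ is the mean number of integers in the interval $(T,M+1-T')$. With $(z)_+=\max(z,0)$, this gives

$$
\sum_{n=1}^M\pi_n=\xi\,\mathbb E\big(N_L-\ln t+\sqrt{v\ln t}\,\mathcal N\big)_++O(1). \tag{36}
$$

We may replace $\ln t$ by $N_L$ under the square root. If $|\ln t-N_L|\le N^{3/4}$, the change is $O(N^{1/4})=o(\sqrt y)$. Otherwise both averages equal $(N_L-\ln t)_++o(1)$.

Since $\mathbb E(z+\mathcal N)_+=\Psi(z)$, we arrive at

$$
S_B=\tfrac12\,\mu NR(t)+O(L^3)+o(\sqrt y).
$$

Inserting $S_W$ and $S_B$ in Eq. (32) proves Eqs. (2)–(4).

The same derivation with every $q_a$ replaced by $1$ gives the spectral form factor, $N^{-1}\langle\mathbb E|\operatorname{tr}U^t|^2\rangle_t=1+R(t)$, with the same error bound.

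## VIII. Dynamical behaviour in the different regimes

### A. Peak heights

The eigenfunction moment $\mu$ cancels from the relative asymmetry of the peaks:

$$
\frac{\langle n(x_0)\rangle_t-\langle n(-x_0)\rangle_t}{\langle n(x_0)\rangle_t+\langle n(-x_0)\rangle_t}=\frac{R(t)}3 ,
$$

up to an error of the size (4). At every kick strength, the ratio of the CFS and CBS heights thus falls from $2$ to $1$, while their sum stays constant.

For $7\ln N\le\ln t\ll N$, the contrasts sit at the plateaus $2\mu-1$ and $\mu-1$. Both end at $C_\infty=3\mu/2-1$. The values $3$, $1$ and $2$ of Ref. [5] correspond to $\mu=2$, the value for a complex Gaussian $\hat f$.

In general the CBS plateau equals $(2C_\infty-1)/3$. At large $N$ it therefore cannot stay at $1$ when $C_\infty<2$, as was suggested in Appendix B of Ref. [5].

### B. Logarithmic relaxation

Let $C_B$ be half the difference of the two averaged contrasts. When $\ln t$ is at most a fixed fraction of $N_L$, Eq. (2) gives

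$$
C_B=\frac{\mu(x_0)}{2}\Big(1-\frac{2\xi}{N}\ln t\Big),
$$

up to the error (4). That error is small compared with the logarithmic term once $\ln t\gg\ln^3N$.

The coefficient $2\xi/N$ agrees with Ref. [5], but for a different reason. There the splitting was estimated as $e^{-n/\xi}$. Equation (29) shows that its typical value is $e^{-2\min(n,M-n)/\xi}$, because tunnelling covers twice the distance to the nearer mirror. The two estimates happen to give the same leading distribution of $\ln\Delta$. The slowest doublets lie near $|n|=N/4$, not at the edges of the momentum range.

### C. End of the relaxation

At $t=t_D\,e^{\theta\sqrt{vN_L}}$ with $\theta$ fixed, Eq. (2) gives

$$
N_LC_B=\frac{\mu(x_0)}2\sqrt{vN_L}\,\big[\Psi(-\theta)+o(1)\big].
$$

At any fixed ratio $t/t_D$, the product $N_LC_B$ thus diverges as $(\mu/2)\sqrt{vN_L/2\pi}$, whereas Eq. (1) predicts a finite limit. For $\theta>0$, the tail $t_D/t$ of Eq. (1) would be exponentially small in $\sqrt{N_L}$, while the true value still grows as $\sqrt{N_L}$.

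No other choice of $t_D$ restores Eq. (1). The function $\ln(1+t_D/t)$ stays within $\ln2$ of $(\ln t_D-\ln t)_+$, so on the scale $\sqrt{N_L}$ it is piecewise linear. The function $\Psi$ is strictly convex.

The correct collapse is that of $\sqrt{N_L/v}\,C_B/\mu$ against $\ln(t/t_D)/\sqrt{vN_L}$. Direct simulations reach $t_D$ only for modest $N_L$, where $\sqrt{N_L/2\pi}$ is of order one. This may explain the approximate collapse in $t/t_D$ seen in Ref. [5].

## IX. Conclusion

We have proved a relaxation law for the CFS and CBS peaks of the mirror-symmetric random rotor, from their plateaus to their common final value. It holds for the full cosine kick at every strength. It confirms the logarithmic decay, fixes the peak heights beyond the Gaussian approximation, and replaces the aging form by a Gaussian crossover.

The main tool is the additivity relation (19), which takes the place of transfer matrices for hopping of infinite range.

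Several questions remain open. We have not treated times below $N^7$, removed the time window, or considered deterministic phases. We have also not evaluated $\xi$, $v$ and $\mu$ in closed form. At strong kicks one expects $\xi\approx k^2/4$, $v\to1$ and $\mu\to2$, but these values are neither proved nor used here.

## Appendix A: Lower bounds

We prove Eq. (16) for a kick matrix $A$. The case $n=m$ follows from Eq. (15).

In an interval of more than $2r$ sites, one can pass from $i$ to $i+1$ by steps $+(r+1)$ and $-r$, taken in one order or the other. So $n$ and $m$ are joined by a chain of $2|n-m|$ links $(i,i')$, each with $|A_{ii'}|\ge w_*$ by Eq. (7).

Take any integer $\ell\ge|n-m|+r+1$, and let $\Lambda$ consist of the sites within distance $2\ell$ of $n$. The chain stays within distance $\ell$ of $n$. Equations (9) and (15) and the rapid decay of $A$ give, for each link,

$$
\mathbb E|A^\Lambda_{ii'}-A_{ii'}|^{1/8}\le c\sum_{l,l'\notin\Lambda}|A_{il}A_{l'i'}|^{1/8}\le c\,e^{-2\ell}.
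$$

Outside an event of probability $ce^{-\ell}$, which depends only on the phases outside $\Lambda$, all links therefore satisfy $|A^\Lambda_{ii'}|\ge w_*/2$.

Use Eq. (12) to delete the sites of $\Lambda\setminus\{i,i'\}$ one at a time, and then apply Eq. (14). This gives $\mathbb E_\Lambda\ln|G_{ii'}|\ge\ln|A^\Lambda_{ii'}|$. Iterating Eq. (11) along the chain yields $\mathbb E_\Lambda\ln|G_{nm}|\ge-c\ell$.

Equation (13) with $\lambda=-1/8$ now gives

$$
\mathbb P(\ln|G_{nm}|<-c\ell)\le c\,e^{-\ell}
$$

for every such $\ell$. Summing over $\ell$ proves Eq. (16).

The bound $1\lesssim\delta_j$ for $j\in J_0$ is obtained in the same way. Let $\Lambda$ consist of the sites within distance $\ell$ of $j$. Equation (12), applied to $F=\Sigma^+_j-\Sigma^-_j$, gives

$$
\mathbb E_\Lambda\ln\delta_j\ge\ln\big|(W^+)^\Lambda_{jj}-(W^-)^\Lambda_{jj}\big| .
$$

By Eq. (7), the right-hand side is at least $\ln(w_*/2)$ outside an event of probability $ce^{-\ell}$. Equation (13) then gives $\mathbb P(\ln\delta_j<-c\ell)\le ce^{-\ell}$ for all $\ell\ge1$, as required.

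## Appendix B: The variance does not vanish

Lower bounds on logarithmic fluctuations of Green functions are known for self-adjoint band matrices and strips [21]. Here we show that $Y=\ln|G_{0n}|$ has variance at least $n/c$ for large $n$. By Eq. (20), this implies $\sigma>0$. The idea is that a resonance at any intermediate site increases $Y$.

Take $0<j<n$. By Sec. IV A,

$$
Y-\mathbb E_jY=\ln|1-\zeta d_j|-\ln|1-\Sigma_jd_j| ,
$$

with $|\zeta|\le1$ and $|\Sigma_j|=1$. At $d_j=1/\Sigma_j$, the numerator of $G_{0n}$ has modulus $|u^j_0u^j_n|$. By Eq. (11),

$$
\ln|1-\zeta/\Sigma_j|=\mathbb E_j\ln\left|\frac{G_{0j}G_{jn}}{G_{0n}}\right| .
$$

The mean of this quantity is at least $-c$, by Eq. (19).

For $0<\rho<1$, introduce the Poisson kernel $\phi_j=(1-\rho^2)/|1-\rho\Sigma_jd_j|^2$. Averaging against it evaluates a harmonic function at $d_j=\rho/\Sigma_j$. Since $|1-\rho z|\ge|1-z|/2$ for $|z|\le1$, we obtain

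$$
\mathbb E\big[\phi_j(Y-\mathbb E_jY)\big]=\mathbb E\ln|1-\rho\zeta/\Sigma_j|-\ln(1-\rho)\ge-c-\ln(1-\rho).
$$

Fix $\rho$ so that the right-hand side is at least $2$.

Let $\tilde\phi_j$ be the conditional expectation of $\phi_j$ given the phases within distance $\ell$ of $j$. As $\ell\to\infty$ it converges to $\phi_j$ in mean square, uniformly in $j$ by translation invariance. Also, $\mathbb E(Y-\mathbb E_jY)^2\le c$ and $\mathbb E_j\tilde\phi_j=1$. For a fixed large $\ell$, independent of $j$ and $n$, we therefore have

$$
\operatorname{Cov}(\tilde\phi_j,Y)=\mathbb E\big[\tilde\phi_j(Y-\mathbb E_jY)\big]\ge1 .
$$

Choose $p\ge n/c$ sites $j$ spaced by $2\ell+1$. The corresponding $\tilde\phi_j$ are independent and bounded. The Cauchy–Schwarz inequality gives

$$
p\le\operatorname{Cov}\Big(\sum_j\tilde\phi_j,Y\Big)\le c\sqrt{p\operatorname{Var}Y},
$$

and hence $\operatorname{Var}Y\ge n/c$.

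## References

[1] E. Akkermans and G. Montambaux, *Mesoscopic Physics of Electrons and Photons* (Cambridge University Press, 2007).

[2] T. Karpiuk, N. Cherroret, K. L. Lee, B. Grémaud, C. A. Müller, and C. Miniatura, Phys. Rev. Lett. **109**, 190601 (2012).

[3] S. Fishman, D. R. Grempel, and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[4] G. Lemarié, C. A. Müller, D. Guéry-Odelin, and C. Miniatura, Phys. Rev. A **95**, 043626 (2017).

[5] J. Hébraud, F. Arrouas, B. Peaudecerf, J. Billy, D. Guéry-Odelin, O. Giraud, B. Georgeot, G. Lemarié, and C. Miniatura, *Symmetry-Induced Logarithmic Relaxation in the Quantum Kicked Rotor*, arXiv:2603.01707.

[6] A. Amir, Y. Oreg, and Y. Imry, Proc. Natl. Acad. Sci. USA **109**, 1850 (2012).

[7] B. V. Chirikov and D. L. Shepelyansky, Phys. Rev. Lett. **74**, 518 (1995).

[8] E. Diez, F. Izrailev, A. A. Krokhin, and A. Rodriguez, *Symmetry-Induced Tunnelling in One-Dimensional Disordered Potentials*, arXiv:0709.3865.

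[9] O. Bendix, R. Fleischmann, T. Kottos, and B. Shapiro, *Exponentially Fragile PT-Symmetry in Lattices with Localized Eigenmodes*, arXiv:0908.2380.

[10] E. V. H. Doggen, B. Georgeot, and G. Lemarié, *Chaos-assisted tunneling in the presence of Anderson localization*, arXiv:1610.00587.

[11] D. A. Ivanov, M. A. Skvortsov, P. M. Ostrovsky, and Ya. V. Fominov, *Hybridization of wave functions in one-dimensional localization*, arXiv:1111.0339.

[12] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985).

[13] E. Hamza, A. Joye, and G. Stolz, *Dynamical Localization for Unitary Anderson Models*, arXiv:0903.0028.

[14] V. Jakšić and S. Molchanov, Rev. Math. Phys. **11**, 103 (1999).

[15] H. Jiang and Y. Shi, *All-Disorder Localization for the One-Dimensional Anderson Model with Power-Law Hopping*, arXiv:2611.02724.

[16] Y. Shi and L. Wen, *All coupling Anderson localization in the quantum kicked rotor model*, arXiv:2611.18320.

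[17] M. P. W. Zerner, Ann. Appl. Probab. **8**, 246 (1998).

[18] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[19] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[20] J.-M. Combes, F. Germinet, and A. Klein, J. Stat. Phys. **135**, 201 (2009), following N. Minami, Commun. Math. Phys. **177**, 709 (1996).

[21] J. Schenker, arXiv:0809.4405; I. Binder, M. Goldstein, and M. Voda, arXiv:1310.0514.
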